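\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{uthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Free pro-$p$ groups containing the odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The odometer is the automorphism of the rooted $p$-ary tree that adds $1$ to a $p$-adic integer. We show that it belongs to a basis of a non-abelian free pro-$p$ group of tree automorphisms, which answers a question of M. Ab\'ert. More generally, a finitely generated pro-$p$ group acting freely on the boundary generates a free pro-$p$ product with random $p$-adic automorphisms.
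\end{abstract}

\maketitle

\section{Introduction}

The {\em odometer}, or {\em adding machine}, is the map $\tau(z)=z+1$ of the $p$-adic integers, seen as an automorphism of the rooted $p$-ary tree $T$ with boundary $\partial T=\Z_p$. Up to conjugacy, it is the only automorphism that is transitive on every level of $T$. It lies in the group $W$ of {\em $p$-adic automorphisms}, the inverse limit of the iterated wreath products of cyclic groups of order $p$ studied by L. Kaloujnine \cite{kal}. This is a Sylow pro-$p$ subgroup of $\Aut(T)$, and it is all of $\Aut(T)$ when $p=2$.

Free subgroups of $W$ are abundant: by a theorem of M. Bhattacharjee \cite{bha}, random elements almost surely generate one. This gives no information about $\tau$, whose conjugates form a null set, and S. Sidki asked whether the binary odometer lies in a non-abelian free subgroup. M. Ab\'ert and B. Vir\'ag \cite{av} proved that it does, by adjoining a random element to it.

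These results are about abstract subgroups. The closure of a free subgroup may still satisfy relations, written as infinite products. For instance, compact linear groups over local fields often contain non-abelian free groups, but never a non-abelian free pro-$p$ group, as shown by Y. Barnea and M. Larsen \cite{bl}. In his problem list \cite{abert}, Ab\'ert asks whether the binary odometer can be embedded in a non-abelian {\em free pro-$2$} group of automorphisms of the tree. Two standard methods fail here. There are uncountably many pro-$p$ words, so they cannot be excluded one at a time. And the usual embedding of a free pro-$p$ group in $W$ lets its finite quotients act on disjoint invariant subtrees, which a group containing $\tau$ does not have.

We answer the question positively, for every prime and with explicit generators.

\begin{uthm} {\rm \bf \ref{explicit}} For every prime $p$ and every $r\geq 1$ there are $g_1,\ldots,g_r\in W$ such that $\tau,g_1,\ldots,g_r$ is a basis of a free pro-$p$ subgroup of $W$.
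\end{uthm}

For $p=2$ and $r=1$, number the digits of $z\in\Z_2$ starting from $0$. Then $g_1$ can be taken to be the map that, for each $k\geq 0$, changes the digit in position $2k+1$ exactly when $z\equiv k \pmod{2^{2k+1}}$.

It follows that an element of a finitely generated free pro-$p$ group is the odometer in some faithful action if and only if it lies outside the Frattini subgroup (Corollary \ref{frattini}). It also follows that every finite $p$-group is a quotient of a permutation $p$-group containing a full cycle, and that the image of the cycle can be prescribed (Corollary \ref{finite}).

The group $\Z_p$ generated by the odometer can be replaced by any finitely generated pro-$p$ group acting freely. We write $\amalg$ for the free pro-$p$ product, and $F_r$ for the free pro-$p$ group of rank $r$.

\begin{uthm} {\rm \bf \ref{product}} Let $H\leq W$ be a closed, topologically finitely generated subgroup that acts freely on $\partial T$. For all $(g_1,\ldots,g_r)$ in a dense $G_\delta$ subset of $W^r$ of full Haar measure, the natural map from $H\amalg F_r$ onto the closed subgroup generated by $H,g_1,\ldots,g_r$ is an isomorphism.
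\end{uthm}

We also determine which other elements of $W$ share the property in Ab\'ert's question. Torsion is the only obstruction.

\begin{uthm} {\rm \bf \ref{infinite}} Every element of infinite order of $W$ belongs to a basis of a free pro-$p$ subgroup of $W$ of rank $r+1$, for every $r\geq 1$.
\end{uthm}

The proofs deal with all pro-$p$ words at once, through the completed group algebra. We show that the annihilator of the mod $p$ permutation modules on the levels of $T$ is stable under Fox derivatives, and this forces it to be small.

Section \ref{sec:prelim} fixes the notation for tree automorphisms (subsection \ref{sec:trees}) and free pro-$p$ products (subsection \ref{sec:products}), and recalls what we need of the Fox calculus (subsection \ref{sec:fox}). Our main tool is Theorem \ref{criterion}, proved in section \ref{sec:level}, which bounds the kernel of an action on $T$ in terms of some cocycles attached to the levels. In section \ref{sec:odometer} we apply it to prove Theorem \ref{explicit} and its corollaries. In section \ref{sec:random} we apply it to vertex stabilizers, which gives Theorem \ref{product}. Theorem \ref{infinite} is deduced in section \ref{sec:infinite}.

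\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms of rooted trees}\label{sec:trees}

A general reference for this subsection is \cite{gns}. Fix a prime $p$, and identify the alphabet $X=\{0,\ldots,p-1\}$ with the field $\F_p$. The vertices of $T$ are the finite words in $X$, its $n$-th {\em level} is $X^n$, and the children of $v$ are the words $vx$ with $x\in X$. The boundary $\partial T$ is the space of infinite words. We identify it with $\Z_p$ by writing the least significant digit first. For $z\in\Z_p$, we write $[z]_n\in X^n$ for the word formed by its first $n$ digits.

\begin{definition} The group $W$ consists of the automorphisms $g$ of $T$ for which there is a function $\lambda_g:T\to\F_p$ with
\[ g(vx)=g(v)\,(x+\lambda_g(v)) \qquad \mbox{for all } v\in T,\ x\in X. \]
We call $\lambda_g(v)$ the {\em label} of $g$ at $v$.
\end{definition}

Every function $T\to\F_p$ is the labeling of a unique element of $W$, and the action of $g$ on $X^n$ is determined by its labels on the levels $0,\ldots,n-1$. The group $W$ is a pro-$p$ group. Under its Haar probability measure, the labels are independent and uniformly distributed.

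The {\em section} of $g$ at $v$ is the element $g|_v\in W$ defined by $g(vu)=g(v)\,g|_v(u)$. Its labels are those of $g$ at the words beginning with $v$. Sections satisfy
\begin{equation}\label{chain} (gh)|_v=g|_{h(v)}\,h|_v . \end{equation}
In particular, $g\mapsto g|_v$ is a homomorphism on the stabilizer of $v$.

Since $\lambda_{gh}(v)=\lambda_g(h(v))+\lambda_h(v)$, the {\em level sums}
\[ \chi_n(g)=\sum_{v\in X^n}\lambda_g(v) \]
are continuous homomorphisms $W\to\F_p$. The odometer $\tau$ has label $1$ at the vertices $[-1]_n$ and label $0$ elsewhere, so $\chi_n(\tau)=1$ for all $n$.

\begin{lemma}\label{transitive} An element $g\in W$ is transitive on every level if and only if $\chi_n(g)\neq 0$ for all $n$. In that case $g$ is conjugate to $\tau$ in $\Aut(T)$. In particular, the closure of $\langle g\rangle$ is then isomorphic to $\Z_p$ and acts freely on $\partial T$.
\end{lemma}

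\begin{proof}
If $g$ is transitive on $X^n$, then $g^{p^n}$ fixes each vertex of $X^n$ and has label $\chi_n(g)$ there. So $g$ is transitive on $X^{n+1}$ exactly when $\chi_n(g)\neq 0$. If $g$ is transitive on all levels, then $[j]_n\mapsto g^j([0]_n)$, for $j\in\Z$, is an automorphism of $T$ that conjugates $\tau$ to $g$.
\end{proof}

\subsection{Free pro-$p$ products}\label{sec:products}

From now on, subgroups of pro-$p$ groups are closed, homomorphisms are continuous, and generation is meant topologically. For a subset $A$ of a pro-$p$ group $G$, we write $\ncl{A}_G$ for the smallest closed normal subgroup containing $A$. It is the intersection of the open normal subgroups that contain $A$.

The {\em free pro-$p$ product} $K\amalg L$ is the coproduct of $K$ and $L$ in the category of pro-$p$ groups, and $F_r$ is the free pro-$p$ product of $r$ copies of $\Z_p$. We will use the following standard facts, for which see \cite{rz}.

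\begin{enumerate}
\item An open subgroup of a finitely generated pro-$p$ group is finitely generated.
\item A closed subgroup of a free pro-$p$ group is free pro-$p$.
\item Any $r$ elements that generate $F_r$ form a basis. Any element outside the Frattini subgroup $\Phi(F_r)$ belongs to a basis.
\end{enumerate}

\subsection{Cocycles and Fox derivatives}\label{sec:fox}

Let $G$ be a pro-$p$ group. Its completed group algebra $\F_p[[G]]$ is the inverse limit of the algebras $\F_p[P]$, over the finite quotients $P$ of $G$. We denote its augmentation by $\varepsilon$. A continuous map from $G$ to a profinite $\F_p$-vector space extends uniquely to a continuous linear map on $\F_p[[G]]$, which we denote by the same letter.

Suppose that $G$ acts linearly and continuously on such a space $V$. A {\em cocycle} is a continuous map $c:G\to V$ with
\[ c(gh)=c(g)+g\,c(h). \]
The {\em coboundaries} are the cocycles $g\mapsto (g-1)\xi$, with $\xi\in V$. A continuous map $c$ is a cocycle exactly when $g\mapsto(c(g),g)$ is a homomorphism to the pro-$p$ group $V\rtimes G$. Hence two cocycles that agree on a generating set are equal.

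Now let $G=K\amalg F_d$, where $F_d$ has basis $s_1,\ldots,s_d$, and put $R=\F_p[[G]]$. By the universal property, applied to $R\rtimes G$, there are unique cocycles $\partial_j:G\to R$ with
\[ \partial_j|_K=0,\qquad \partial_j(s_j)=1,\qquad \partial_j(s_i)=0 \mbox{\ \ for } i\neq j. \]
Their linear extensions $\partial_j:R\to R$ are the pro-$p$ version of the derivatives of R. Fox \cite{fox}. Let $\pi:R\to\F_p[[F_d]]$ be induced by the retraction $G\to F_d$ that kills $K$. The kernel of this retraction is $\ncl{K}_G$.

\begin{lemma}\label{foxlemma} Let $J\subset R$ be a subset on which $\varepsilon$ vanishes, and such that $\partial_j(J)\subset J$ for all $j$. Then $\pi$ vanishes on $J$.
\end{lemma}

\begin{proof}
The maps $g\mapsto\pi(g)-1$ and $g\mapsto\sum_j\pi(\partial_j g)(s_j-1)$ are cocycles from $G$ to $\F_p[[F_d]]$. They agree on $K$ and on each $s_i$, so they are equal. Extending linearly, we get
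\[ \pi(f)=\varepsilon(f)+\sum_{j=1}^d\pi(\partial_jf)(s_j-1)\qquad\mbox{for all } f\in R. \]
Let $I$ be the augmentation ideal of $\F_p[[F_d]]$. By this formula and induction on $k$, we have $\pi(J)\subset I^k$ for every $k$. If $P$ is a finite $p$-group, the augmentation ideal of $\F_p[P]$ is nilpotent. So $\pi(J)$ maps to zero in $\F_p[P]$ for every finite quotient $P$ of $F_d$, which proves the lemma.
\end{proof}

\section{Level cocycles}\label{sec:level}

Our aim here is Theorem \ref{criterion}, on which all the other results depend. It says that if the labels of some generators vary enough from one level to another, then the kernel of the action lies in the normal closure of the remaining generators.

Let $M_m$ be the permutation module of $W$ on $X^m$, over $\F_p$. It has a basis $\{e_u\}_{u\in X^m}$, with $g\,e_u=e_{g(u)}$. Note that $M_0$ is the trivial module. For $n\geq m$ we define $c_{m,n}:W\to M_m$ by adding up the labels of level $n$ under each vertex of level $m$:
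\begin{equation}\label{levelcocycle}
c_{m,n}(g)=\sum_{u\in X^m}\Big(\sum_{v\in X^{n-m}}\lambda_g(uv)\Big)\,e_{g(u)} .
\end{equation}
Thus $c_{0,n}$ is the level sum $\chi_n$. The level sums are known to be matrix coefficients of the mod $p$ permutation representations, see R. Grigorchuk, Y. Leonov, V. Nekrashevych and V. Sushchansky \cite{glns}. We need the same fact for all the maps $c_{m,n}$.

Let $q:M_n\to M_m$ send $e_v$ to $e_u$, where $u$ is the prefix of $v$ of length $m$. Let $\iota:M_n\to M_{n+1}$ send $e_v$ to $\sum_{x\in X}e_{vx}$. Both maps are $W$-equivariant, $\iota$ is injective, and $c_{m,n}=q\circ c_{n,n}$.

\begin{lemma}\label{digit} Let $\theta_n=\sum_{v\in X^n}\sum_{x\in X}x\,e_{vx}\in M_{n+1}$. Then
\[ \iota(c_{n,n}(g))=(1-g)\,\theta_n \qquad\mbox{for all } g\in W. \]
In particular, every $c_{m,n}$ is a cocycle.
\end{lemma}

\begin{proof}
Substituting $x'=x+\lambda_g(v)$, we get
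\[ g\,\theta_n=\sum_{v\in X^n}\sum_{x'\in X}(x'-\lambda_g(v))\,e_{g(v)x'}=\theta_n-\sum_{v\in X^n}\lambda_g(v)\,\iota(e_{g(v)}), \]
which is the formula. So $\iota\circ c_{n,n}$ is a coboundary. Since $\iota$ is injective, $c_{n,n}$ is a cocycle, and then so is $q\circ c_{n,n}$.
\end{proof}

\begin{definition} Let $S$ be a pro-$p$ group and $\rho:S\to W$ a homomorphism, through which $S$ acts on the modules $M_m$. A cocycle $S\to M_m$ is {\em visible} if it is the sum of a coboundary and a finite linear combination of the cocycles $c_{m,n}\circ\rho$, with $n\geq m$.
\end{definition}

\begin{theorem}\label{criterion} Let $S$ be a pro-$p$ group generated by a subgroup $K$ and elements $s_1,\ldots,s_d$, and let $\rho:S\to W$ be a homomorphism. Assume that
\begin{itemize}
\item[($*$)] for every $m\geq 0$ and all $\xi_1,\ldots,\xi_d\in M_m$, there is a visible cocycle $c:S\to M_m$ with $c|_K=0$ and $c(s_j)=\xi_j$ for all $j$.
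\end{itemize}
Then $\ker\rho\subset\ncl{K}_S$.
\end{theorem}

\begin{proof}
Consider the natural surjection $K\amalg F_d\to S$. Visible cocycles pull back to visible cocycles, so its composition with $\rho$ also satisfies ($*$). The kernel of this composition maps onto $\ker\rho$, and the normal closure of $K$ maps into $\ncl{K}_S$. We may therefore assume that $S=K\amalg F_d$, with $s_1,\ldots,s_d$ a basis of $F_d$, and use the notation of subsection \ref{sec:fox}.

Let $J$ be the set of all $f\in R=\F_p[[S]]$ that act as zero on every $M_m$. Since $M_0$ is the trivial module, $\varepsilon$ vanishes on $J$.

We claim that the linear extension of every visible cocycle vanishes on $J$. The coboundary of $\xi\in M_m$ extends to $f\mapsto(f-\varepsilon(f))\xi$, which vanishes on $J$. By Lemma \ref{digit}, the extension of $c_{n,n}\circ\rho$ satisfies
\[ \iota\big((c_{n,n}\circ\rho)(f)\big)=(\varepsilon(f)-f)\,\theta_n . \]
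The right side is zero for $f\in J$, because $\theta_n\in M_{n+1}$. As $\iota$ is injective and $c_{m,n}=q\circ c_{n,n}$, the claim follows.

Now fix $j$, $m$ and $\xi\in M_m$. The map $g\mapsto\partial_j(g)\,\xi$ is a cocycle $S\to M_m$. It vanishes on $K$, sends $s_j$ to $\xi$, and sends the other $s_i$ to $0$. A cocycle is determined by these values, so this one is visible by ($*$). The claim gives $\partial_j(f)\,\xi=0$ for all $f\in J$. Since $m$ and $\xi$ were arbitrary, $\partial_j(J)\subset J$.

By Lemma \ref{foxlemma}, $\pi$ vanishes on $J$. If $g\in\ker\rho$ then $g-1\in J$. Hence $\pi(g)=1$, that is, $g\in\ncl{K}_S$.
\end{proof}

\section{The odometer as a free generator}\label{sec:odometer}

We can now answer Ab\'ert's question. The new generators will have at most one non-zero label on each level.

\begin{theorem}\label{explicit} Let $r\geq 1$. For $i=1,\ldots,r$, let $g_i\in W$ have label $1$ at the vertices
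\[ [k]_{(r+1)k+i},\qquad k=0,1,2,\ldots \]
and label $0$ elsewhere. Then $\tau,g_1,\ldots,g_r$ is a basis of a free pro-$p$ subgroup of $W$.
\end{theorem}

\begin{proof}
Let $F$ be the free pro-$p$ group on $y_0,\ldots,y_r$, and define $\rho:F\to W$ by $\rho(y_0)=\tau$ and $\rho(y_i)=g_i$ for $i\geq 1$. We check ($*$) for $K=1$ and these generators. Theorem \ref{criterion} will then show that $\rho$ is injective.

Fix $m$, and let $V\subset M_m^{r+1}$ be the subspace of the tuples $(c(y_0),\ldots,c(y_r))$ with $c$ a visible cocycle. We must show that $V=M_m^{r+1}$. Put $e=e_{[0]_m}$. The only non-zero label of $\tau$ on level $n$ is at $[-1]_n$, and $\tau$ maps this vertex to $[0]_n$. So $c_{m,n}(\tau)=e$ for all $n\geq m$.

First take $n\geq m$ divisible by $r+1$. All the $g_i$ have zero labels on level $n$, so
\[ (e,0,\ldots,0)\in V . \]

Next take $n=(r+1)k+i$, with $k\geq m$ and $1\leq i\leq r$. Then $c_{m,n}(g_i)=e_{g_i([k]_m)}$, and $c_{m,n}(g_j)=0$ for $j\neq i$. After subtracting $(e,0,\ldots,0)$, we see that $V$ contains the tuple with $e_{g_i([k]_m)}$ in position $i$ and zeros elsewhere. As $k$ varies, $[k]_m$ runs over all of $X^m$, and hence so does $g_i([k]_m)$. Thus $V$ contains $0\oplus M_m^r$.

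It remains to see that $V$ projects onto the coordinate in position $0$. The projection contains $e$. It also contains $(\tau-1)M_m$, because coboundaries are visible. Since $\tau$ is transitive on $X^m$, the subspace $(\tau-1)M_m$ consists of all the vectors whose coordinates add up to zero. Together with $e$, these span $M_m$.
\end{proof}

\begin{corollary}\label{frattini} Let $F$ be a finitely generated free pro-$p$ group, and $w\in F$. There is an embedding $F\to W$ that takes $w$ to $\tau$ if and only if $w\notin\Phi(F)$.
\end{corollary}

\begin{proof}
The condition is necessary because $\chi_0(\tau)\neq 0$. Conversely, if $w\notin\Phi(F)$ then $w$ belongs to a basis. The case of rank one is clear, and Theorem \ref{explicit} covers the others.
\end{proof}

A conjugate of $\tau$ cannot lie in $\ker\chi_0$. So, in any subgroup of $W$, such conjugates have Haar measure at most $1-1/p$. This bound is attained by free pro-$p$ groups.

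\begin{corollary}\label{many} For every $r\geq 1$ there is a free pro-$p$ subgroup $L\leq W$ of rank $r+1$, containing $\tau$, in which every element outside a subgroup of index $p$ is conjugate to $\tau$ in $\Aut(T)$.
\end{corollary}

\begin{proof}
Let $F$ be the group of Theorem \ref{explicit}, and let $L\leq F$ be generated by $\tau_0=\tau$ and $\tau_i=g_i\tau g_i^{-1}$, for $i=1,\ldots,r$. Then $L$ is free pro-$p$. Map $F$ to the wreath product $\F_p\wr(\Z/p\Z)^r$, sending $\tau$ to a standard basis vector of the base group, and the $g_i$ to the standard generators of $(\Z/p\Z)^r$. The $\tau_i$ go to distinct basis vectors, so $L$ has rank $r+1$.

We have $\chi_n(\tau_i)=1$ for all $i$ and $n$, so all the $\chi_n$ agree on $L$. By Lemma \ref{transitive}, every element of $L$ outside $\ker\chi_0$ is conjugate to $\tau$.
\end{proof}

\begin{corollary}\label{finite} Let $P$ be a finite $p$-group generated by $a_0,\ldots,a_r$. For some $n$, there are permutations $b_0,\ldots,b_r$ of $p^n$ points that generate a $p$-group, such that $b_0$ is a $p^n$-cycle and $b_i\mapsto a_i$ extends to a homomorphism onto $P$.
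\end{corollary}

\begin{proof}
Let $F$ be the group of Theorem \ref{explicit} (for $r=0$, the group generated by $\tau$), and map its basis to $a_0,\ldots,a_r$. The kernels of the actions of $F$ on the levels $X^n$ form a decreasing sequence with trivial intersection. By compactness, one of them lies in the open subgroup $\ker(F\to P)$. Take for $b_0,\ldots,b_r$ the permutations induced by the basis on that level.
\end{proof}

\section{Free products with random automorphisms}\label{sec:random}

The proof of Theorem \ref{explicit} used that the value of a visible cocycle at $\tau$ can be prescribed. For a general subgroup $H$ we argue differently. We pass to the stabilizer of a deep vertex, which has finite index. There $H$ is replaced by finitely many conjugates of small subgroups of $H$, and we apply Theorem \ref{criterion} relative to them.

First we check that random generators satisfy ($*$).

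\begin{lemma}\label{random} Let $S$ be a pro-$p$ group generated by a finitely generated subgroup $K$ and elements $s_1,\ldots,s_d$. Let $\rho:S\to W$ be a random homomorphism such that
\begin{enumerate}
\item the restriction $\rho|_K$ is not random;
\item $\rho(s_1),\ldots,\rho(s_d)$ are independent and Haar distributed.
\end{enumerate}
Then $\ker\rho\subset\ncl{K}_S$ almost surely.
\end{lemma}

\begin{proof}
Fix $m$. The action of $K$ on $M_m$, and the restrictions to $K$ of the cocycles $c_{m,n}\circ\rho$, are not random. There are only finitely many cocycles $K\to M_m$, because $K$ is finitely generated and $M_m$ is finite. So there is an infinite set $A$ of integers $n\geq m$, not random, for which all these restrictions coincide.

Condition on the labels of the $\rho(s_j)$ on the levels $0,\ldots,m-1$. This fixes their action on $X^m$. The inner sums in (\ref{levelcocycle}) involve disjoint non-empty sets of the remaining labels. Hence the tuples
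\[ \big(c_{m,n}(\rho(s_1)),\ldots,c_{m,n}(\rho(s_d))\big),\qquad n\in A, \]
are independent and uniformly distributed in the finite set $M_m^d$. Almost surely, every element of $M_m^d$ occurs among them. In that case, given $(\xi_1,\ldots,\xi_d)$, choose $n\in A$ that gives this tuple and $n'\in A$ that gives the zero tuple. The visible cocycle $(c_{m,n}-c_{m,n'})\circ\rho$ vanishes on $K$ and takes the value $\xi_j$ at $s_j$.

Almost surely this holds for all $m$, and Theorem \ref{criterion} applies.
\end{proof}

Let $H\leq W$ be a finitely generated subgroup, and put $G=H\amalg F_r$, where $F_r$ has basis $y_1,\ldots,y_r$. Given $(g_1,\ldots,g_r)\in W^r$, let $\rho:G\to W$ be the homomorphism that is the inclusion on $H$ and sends $y_i$ to $g_i$. We let $G$ act on $T$ through $\rho$, and write $H_u$ for the stabilizer in $H$ of a vertex $u$.

\begin{proposition}\label{stabilizers} Let $m\geq 0$. For almost every $(g_1,\ldots,g_r)\in W^r$, we have
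\[ \ker\rho\subset\ncl{\,H_u: u\in X^m\,}_G . \]
\end{proposition}

\begin{proof}
Condition on the labels of the $g_i$ on the levels $0,\ldots,m-1$. This fixes the action of $G$ on $X^m$, while the sections $g_i|_u$, for $u\in X^m$ and $1\leq i\leq r$, remain independent and Haar distributed. Choose $v\in X^m$, and let $O$ be its $G$-orbit and $S\leq G$ its stabilizer. Define
\[ \rho_v:S\to W,\qquad \rho_v(s)=\rho(s)|_v . \]
Then $\ker\rho\subset\ker\rho_v$. We will find generators of $S$ to which Lemma \ref{random} applies, by the rewriting process used in the theorems of Schreier and Kurosh.

Let $\Gamma$ be the graph whose vertices are the $H$-orbits in $O$, with an edge $(i,u)$ from $Hu$ to $Hy_iu$ for each $i$ and each $u\in O$. It is connected. Choose a spanning tree $\Theta$ of $\Gamma$. In each $H$-orbit choose a base point $b$, taking $v$ for the orbit of $v$. For each $u$ in the orbit of $b$, choose $h_u\in H$ with $h_ub=u$, taking $h_b=1$. There are unique elements $t_u\in G$, for $u\in O$, such that
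\begin{equation}\label{transversal}
t_v=1,\qquad t_u=h_ut_b \mbox{\ \ for } u\in Hb,\qquad t_{y_iu}=y_it_u \mbox{\ \ for } (i,u)\in\Theta .
\end{equation}
Indeed, these equations determine the $t_u$ on one $H$-orbit after another, moving along $\Theta$ away from $Hv$. They also give $t_uv=u$.

For $g\in G$ and $u\in O$, put $\sigma(g,u)=t_{gu}^{-1}\,g\,t_u\in S$. We have
\[ \sigma(gg',u)=\sigma(g,g'u)\,\sigma(g',u),\qquad \sigma(s,v)=s \mbox{\ \ for } s\in S. \]
The finite words in $H$ and the $y_i^{\pm1}$ are dense in $G$, and $S$ is open. It follows that $S$ is generated by the elements $\sigma(h,u)$ and $\sigma(y_i,u)$, for $h\in H$, $u\in O$ and $1\leq i\leq r$. If $u\in Hb$, then
\[ \sigma(h,u)=t_b^{-1}(h_{hu}^{-1}\,h\,h_u)\,t_b\in t_b^{-1}H_b\,t_b . \]
If $(i,u)\in\Theta$, then $\sigma(y_i,u)=1$. So $S$ is generated by the subgroup
\[ K=\langle\, t_b^{-1}H_b\,t_b : b \mbox{ a base point}\,\rangle \]
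and the elements $\sigma(y_i,u)$ with $(i,u)\notin\Theta$. Each $H_b$ is open in $H$, so $K$ is finitely generated. All the choices made so far depend only on the action of $G$ on $X^m$.

Now we compute $\rho_v$ on these generators. Put $\alpha_u=\rho(t_u)|_v$. Taking sections at $v$ in the equation $g\,t_u=t_{gu}\,\sigma(g,u)$, and using (\ref{chain}), we get
\begin{equation}\label{sections} \rho_v(\sigma(g,u))=\alpha_{gu}^{-1}\;\rho(g)|_u\;\alpha_u . \end{equation}
In the same way, (\ref{transversal}) gives
\[ \alpha_v=1,\qquad \alpha_u=h_u|_b\,\alpha_b \mbox{\ \ for } u\in Hb,\qquad \alpha_{y_iu}=g_i|_u\,\alpha_u \mbox{\ \ for } (i,u)\in\Theta . \]

Condition further on the sections $g_i|_u$ with $(i,u)\in\Theta$. This fixes all the $\alpha_u$. It also fixes $\rho_v|_K$, by (\ref{sections}), since $t_b^{-1}ht_b=\sigma(h,b)$ for $h\in H_b$. For $(i,u)\notin\Theta$, the elements
\[ \rho_v(\sigma(y_i,u))=\alpha_{y_iu}^{-1}\;g_i|_u\;\alpha_u \]
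are independent and Haar distributed, as Haar measure is invariant on both sides. By Lemma \ref{random}, almost surely $\ker\rho_v\subset\ncl{K}_S$. Since $K$ is generated by conjugates of the subgroups $H_b$, the proposition follows.
\end{proof}

\begin{theorem}\label{product} Let $H\leq W$ be a finitely generated subgroup, and let $H_0$ be the set of its elements that fix a point of $\partial T$. The set of all $(g_1,\ldots,g_r)\in W^r$ for which
\[ \ker\rho\subset\ncl{H_0}_G \]
is a dense $G_\delta$ of full Haar measure. In particular, if $H$ acts freely on $\partial T$, then $\rho:H\amalg F_r\to W$ is injective for all tuples in this set.
\end{theorem}

\begin{proof}
For an open normal subgroup $U$ of $G$ containing $H_0$, let $\Omega_U\subset W^r$ be the set of tuples for which $\ker\rho\subset U$. The set in the statement is the intersection of the $\Omega_U$. There are countably many of them, as $G$ is finitely generated.

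Each $\Omega_U$ is open. Indeed, by compactness, $\ker\rho\subset U$ holds if and only if $U$ contains the kernel of the action of $G$ on some level. That action depends on finitely many labels of the $g_i$.

Each $\Omega_U$ has full measure. To see this, let $C_m$ be the set of pairs $(h,z)$ in $(H\setminus U)\times\partial T$ such that $h$ fixes $[z]_m$. These sets are compact and decreasing, and their intersection is empty because $H_0\subset U$. So some $C_m$ is empty, which means that $H_u\subset U$ for all $u\in X^m$. Proposition \ref{stabilizers} then gives $\ker\rho\subset U$ almost surely.

Finally, a set of full Haar measure is dense.
\end{proof}

Some hypothesis on fixed points is needed for injectivity. If $H\neq 1$ is supported under a single vertex of level $1$, then $H$ commutes with $g_1Hg_1^{-1}$ whenever $\chi_0(g_1)\neq 0$. On the other hand, acting freely puts no restriction on the isomorphism type of $H$, and we obtain the following factorization of free products.

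\begin{corollary}\label{complement} Let $H$ be an infinite, finitely generated pro-$p$ group, and $G=H\amalg F_r$. There is a subgroup $B\leq G$ with $G=HB$ and $H\cap B=1$ that contains no non-trivial normal subgroup of $G$.
\end{corollary}

\begin{proof}
Choose a decreasing sequence of open normal subgroups of $H$, starting from $H$, with successive indices $p$ and trivial intersection. Their cosets form a rooted $p$-ary tree, and $H$ acts freely and transitively on its boundary. Since $W$ is a Sylow pro-$p$ subgroup of $\Aut(T)$, we may identify this tree with $T$ so that $H\leq W$. By Theorem \ref{product}, the action extends to a faithful action of $G$. Take for $B$ the stabilizer of a point of $\partial T$.
\end{proof}

\section{Elements of infinite order}\label{sec:infinite}

We end with an arbitrary element of infinite order. Its orbits on $\partial T$ may all be finite, so there are two cases to consider.

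\begin{theorem}\label{infinite} Let $a\in W$ have infinite order, and let $r\geq 1$. There are $g_1,\ldots,g_r\in W$ such that $a,g_1,\ldots,g_r$ is a basis of a free pro-$p$ subgroup of $W$.
\end{theorem}

\begin{proof}
Let $\ell(v)$ be the size of the orbit of the vertex $v$ under $a$. If $v'$ is a child of $v$, then $\ell(v')$ is either $\ell(v)$ or $p\,\ell(v)$. The function $\ell$ is unbounded, because $a$ has infinite order.

{\em Case 1: $\ell$ is unbounded along the prefixes of some $z\in\partial T$.}
Let $O_n$ be the orbit of $[z]_n$ under $a$, and let $T'$ be the subtree formed by all the $O_n$. Call $n$ {\em branching} if $|O_{n+1}|=p\,|O_n|$. There are infinitely many such $n$. If $n$ is branching, then all the children of the vertices of $O_n$ lie in $T'$. Otherwise, each vertex of $O_n$ has exactly one child in $T'$. So deleting the digits in the non-branching positions gives a homeomorphism $\partial T'\to\partial T$.

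Let $W'\leq W$ be the subgroup that preserves $T'$. Through this homeomorphism we get a homomorphism $\varphi:W'\to W$, where the labels of $\varphi(g)$ are the labels of $g$ on the branching levels of $T'$. It is surjective. Indeed, prescribe those labels arbitrarily, put label $0$ outside $T'$, and define the remaining labels level by level. At a vertex $u$ of a non-branching level of $T'$, there is exactly one label that sends the child of $u$ in $T'$ to the child of $g(u)$ in $T'$.

We have $a\in W'$, and $\varphi(a)$ is transitive on every level. By Lemma \ref{transitive} and Theorem \ref{product}, $\varphi(a)$ belongs to a basis of a free pro-$p$ subgroup of rank $r+1$. Lift the other elements of this basis to $g_1,\ldots,g_r\in W'$. The map $F_{r+1}\to W'$ defined by $a,g_1,\ldots,g_r$ is injective, since its composition with $\varphi$ is.

{\em Case 2: $\ell$ is bounded along the prefixes of every $z\in\partial T$.}
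Write $T_v$ for the set of words beginning with $v$. Every $T_u$ contains a vertex $v$ such that $\ell$ is constant on $T_v$, as otherwise we could build an infinite path along which $\ell$ is unbounded. So there are vertices $v_1,v_2,\ldots$ such that $\ell$ has a constant value $\ell_j$ on $T_{v_j}$, with $1<\ell_1<\ell_2<\cdots$. Then $a^{\ell_j}$ acts trivially on $T_{v_j}$. The subtrees
\[ T_{a^kv_j},\qquad j\geq 1,\quad 0\leq k<\ell_j, \]
are pairwise disjoint: for a fixed $j$ their roots are distinct vertices of one level, and for different $j$ they carry different values of $\ell$.

Let the $g_i$ have label $0$ outside these subtrees, so that they fix all the vertices $a^kv_j$. Their sections at those vertices can be chosen freely. By (\ref{chain}),
\[ (a^{-k}g_ia^k)|_{v_j}=(a^k|_{v_j})^{-1}\;g_i|_{a^kv_j}\;a^k|_{v_j}. \]
Using Theorem \ref{explicit}, we choose the sections so that, for each $j$, these $r\ell_j$ elements (with $1\leq i\leq r$ and $0\leq k<\ell_j$) form a basis of a free pro-$p$ subgroup of $W$.

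Let $F$ be free pro-$p$ on $y_0,\ldots,y_r$, and let $\rho:F\to W$ send this basis to $a,g_1,\ldots,g_r$. The stabilizer $S_j\leq F$ of $v_j$ is the kernel of the map $F\to\Z/\ell_j\Z$ that sends $y_0$ to $1$ and the other $y_i$ to $0$. It is generated by $y_0^{\ell_j}$ and the $r\ell_j$ elements $y_0^{-k}y_iy_0^k$. The homomorphism $s\mapsto\rho(s)|_{v_j}$ kills $y_0^{\ell_j}$, and takes the other generators to a basis of a free pro-$p$ group. So it induces an injective map on $S_j/\ncl{y_0^{\ell_j}}_{S_j}$, and therefore
\[ \ker\rho\subset\ncl{y_0^{\ell_j}}_F\qquad\mbox{for all } j. \]
The $\ell_j$ are increasing powers of $p$, so each open normal subgroup of $F$ contains some $y_0^{\ell_j}$. Hence $\ker\rho=1$.
\end{proof}

\end{document}
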